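\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\cA}{{\cal A}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cL}{{\cal L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\LS}{((\lambda^{-1}))}
\newcommand{\claim}[2]{\par\medskip\noindent$\bullet$ {\bf #1.} {\it #2}\par\medskip}
\newcommand{\done}{\hfill$\Box$\par\medskip}

\begin{document}

\centerline{\Large\bf The anti-self-dual Einstein hierarchy with}
\vspace{.15in}
\centerline{\Large\bf cosmological constant and its complete symmetry algebra}

\vspace{.3in}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf Abstract}

\begin{quote}\small
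Strachan's anti-self-dual Einstein hierarchy, which governs Ricci-flat metrics, is extended to an arbitrary cosmological constant $\Lambda$. Its first member is a deformation of Grant's equation that describes locally all anti-self-dual Einstein metrics, and its flows commute for every $\Lambda$. For each member, all symmetries depending on the dressing potentials and their derivatives of any order are determined. For $\Lambda\neq0$ they form exactly the algebra of formal contact vector fields on twistor space, on which a hereditary recursion operator acts. For $\Lambda=0$ they form a loop algebra of Hamiltonians extended by Virasoro and scaling symmetries.
\end{quote}

\section*{1. Introduction}

An integrable equation such as the KdV equation comes with a sequence of commuting flows, and these lie inside a larger non-abelian algebra of hidden symmetries. There are two problems here: to construct the flows and symmetries, and to show that none has been missed.

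For the anti-self-dual Ricci-flat equations the first problem is well understood. Starting from Grant's evolution equation \cite{Grant}, Strachan \cite{Strachan} obtained the hierarchy
\begin{equation}
u_t=\cR^{n-1}u_x\,,\qquad \cR=\{u,\p_t^{-1}\,\cdot\,\}_0\,,\qquad
\{f,g\}_0=f_yg_z-f_zg_y\,,\label{strachan}
\end{equation}
proved that $\cR$ is hereditary, and computed the brackets of two families of symmetries. Related hierarchies and loop algebras are due to Boyer and Pleba\'nski \cite{BP} and Takasaki \cite{Takasaki}, and their twistor theory to Dunajski and Mason \cite{DM}.

Less is known when the cosmological constant $\Lambda$ is non-zero. Twistor space is then a contact manifold \cite{Ward}. Przanowski's form of the field equation has a Lax pair \cite{Hoegner} and infinitely many nonlocal conservation laws \cite{KS}. A $\Lambda$-deformation of the loop algebra has been found and interpreted on twistor space \cite{TZ,BBHKMS}. Dunajski and Moy \cite{DMoy} gave a Lax pair for the Lipstein--Nagy form of the equation \cite{LN}, and asked for a space-time construction of the deformed symmetries and of the associated hierarchy. Moy \cite{Moy} has since produced solutions of the linearised equation from contact Hamiltonians by a contour integral. A hierarchy with additional symmetries is known for the larger class of anti-self-dual conformal structures \cite{Bogdanov}, where the Einstein condition is not imposed.

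These works construct symmetries, as do the studies \cite{BKMV,KV} of other multidimensional equations. The second problem, that of completeness, does not appear to have been solved for the hidden symmetries of the anti-self-dual Einstein equations, even when $\Lambda=0$. The classification of Anderson and Torre \cite{AT} concerns local symmetries of the full vacuum equations.

Both problems are treated below, for every $\Lambda$. In section 2 Grant's equation is deformed so as to describe all anti-self-dual Einstein metrics. In section 3 the whole of (\ref{strachan}) is deformed and shown to come from commuting flows. The main result, Theorem 3 of section 4, lists all the symmetries of each member of the hierarchy, including the multi-component ones, that can be written in terms of the dressing potentials. It is proved in section 5. All functions are holomorphic, all statements are local, and series in $\la^{-1}$ are formal.

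\section*{2. The Cauchy-Kovalevski form with a cosmological constant}

For functions of $y,z$ and a spectral parameter $\la$, put $Ef=f-yf_y$ and define
\begin{align}
\{f,g\}&=\{f,g\}_0+\Lambda\,(g_\la Ef-f_\la Eg)=X_fg-\Lambda f_\la g\,,\label{bracket}\\
X_f&=f_y\p_z-(f_z-\Lambda yf_\la)\p_y+\Lambda(Ef)\p_\la\,.\nonumber
\end{align}
The form $\theta=d\la+\Lambda y\,dz$ satisfies $\theta(X_f)=\Lambda f$ and ${\rm Lie}_{X_f}\theta=\Lambda f_\la\theta$. So for $\Lambda\neq0$ the $X_f$ are precisely the contact vector fields of $\theta$. For every $\Lambda$, (\ref{bracket}) is a Lie bracket and $[X_f,X_g]=X_{\{f,g\}}$.

Let $A$ and $B$ be polynomials in $\la$ whose coefficients are functions on a 4-manifold $M$ with coordinates $t,x,y,z$. The vector fields $\cL_0=\p_t-X_A$ and $\cL_1=\p_x-X_B$ commute if
\begin{equation}
A_x-B_t+\{A,B\}=0\,.\label{zc}
\end{equation}
Contact Lax pairs, and hierarchies built from them, have been used by Sergyeyev and B{\l}aszak \cite{Sergyeyev}. In their systems the $\la$-curves are tangent to the contact planes, whereas here they are transverse.

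Introduce the forms
\begin{equation}
\Gamma=y\,dz+A\,dt+B\,dx\,,\qquad \vartheta=d\la+\Lambda\Gamma\,,\qquad
\Sigma=d_M\Gamma-\Lambda\,\Gamma\wedge\Gamma_\la\,.\label{forms}
\end{equation}
With $f_{\hat z}=f_z-\Lambda yf_\la$, expansion gives
\[
\Sigma=(dy-A_{\hat z}dt-B_{\hat z}dx)\wedge(dz+A_ydt+B_ydx)-(A_x-B_t+\{A,B\})\,dt\wedge dx\,.
\]
Thus (\ref{zc}) is equivalent to $\Sigma\wedge\Sigma=0$. When it holds, $\Sigma$ is the contraction of $\omega=dt\wedge dx\wedge dy\wedge dz$ with the projections of $\cL_0$ and $\cL_1$ to $M$.

The following facts will be used \cite{Plebanski,CJD,Ward}. Let $\Gamma$ be any one-form quadratic in $\la$, and define $\vartheta,\Sigma$ as in (\ref{forms}). Suppose that $\Sigma=(e^{00'}+\la e^{01'})\wedge(e^{10'}+\la e^{11'})$ for some coframe. Then the metric $e^{00'}e^{11'}-e^{01'}e^{10'}$ is anti-self-dual and Einstein, with cosmological constant a fixed numerical multiple of $\Lambda$. For $\Lambda\ne0$ every such metric arises in this way, $\Lambda\Gamma$ being its self-dual connection. A change of spin frame is a M\"obius transformation of $\la$ that rescales $\vartheta$, and $\vartheta$ defines a contact structure on twistor space, the space of leaves of the common kernel of $\vartheta$ and $\Sigma$.

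Now take $A=\la u$ and $B=\la v+\la^2u$. Equation (\ref{zc}) becomes the Cauchy-Kovalevski system
\begin{equation}
u_t=\{u,v\}_0+\Lambda\,uEu\,,\qquad v_t=u_x+\Lambda y\,(uv_y-vu_y)\,.\label{grant}
\end{equation}
The projections of $\cL_0$ and $\cL_1-\la\cL_0$ are $V_1+\la V_2$ and $V_3+\la V_4$, where, with $L_f=f_y\p_z-f_z\p_y$,
\[
V_1=\p_t-\Lambda yu\,\p_y\,,\quad V_2=-L_u\,,\quad V_3=\p_x-\Lambda yv\,\p_y\,,\quad
V_4=-\p_t-L_v-\Lambda yu\,\p_y\,.
\]
Let $\Delta=\omega(V_1,V_2,V_3,V_4)$, and where $\Delta\neq0$ let $e^i$ be the dual coframe.

\claim{Theorem 1}{If $u,v$ satisfy (\ref{grant}) and $\Delta\neq0$, then $g=6\Delta\,(e^2e^3-e^1e^4)$ is anti-self-dual and ${\rm Ric}(g)=\Lambda g$. Locally every such metric is of this form.}

The case $\Lambda=0$ is Grant's \cite{Grant}, so let $\Lambda\neq0$. One has $\Sigma=\Delta\,(e^4-\la e^3)\wedge(e^2-\la e^1)$, which gives the first assertion up to a universal numerical factor. The factor is fixed by the solution $u=y$, $v=0$, for which $g=-3(dr^2-dt^2+4\,dx\,dz)/(\Lambda r^2)$ with $r=1/(\Lambda y)$.

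For the converse write $\Gamma=\sum\la^i\Gamma_i$ and $\Sigma=\sum\la^i\Sigma_i$, so that
\[
\Sigma_0=d\Gamma_0-\Lambda\Gamma_0\wedge\Gamma_1\,,\quad
\Sigma_1=d\Gamma_1-2\Lambda\Gamma_0\wedge\Gamma_2\,,\quad
\Sigma_2=d\Gamma_2-\Lambda\Gamma_1\wedge\Gamma_2\,.
\]
Choose a surface in twistor space transverse to the line of the given point and to the contact planes, and move it to $\la=\infty$. It has coordinates $x,\eta$, vanishing at the point, in which the contact form restricts to a multiple of $dx$. Then $\Gamma_2=q\,dx$ with $q\neq0$, and $\Sigma_2=q\,(dq/q-\Lambda\Gamma_1)\wedge dx$ is a non-zero multiple of $d\eta\wedge dx$. Hence
\[
\Lambda\Gamma_1-dq/q\equiv u\,d\eta \pmod{dx}\,,\qquad u\neq0\,.
\]
The left side is unchanged by rescaling $\la$, so one may arrange that $q=u$. With $\Lambda t=\eta-1/u$ this gives $\Gamma_2=u\,dx$ and $\Gamma_1=u\,dt+v\,dx$ for some $v$.

Replacing $\eta$ by $\eta+c\eta^2$ adds an arbitrary multiple of $d\eta$ to $dt$ at the point. Since $\Sigma_0\wedge\Sigma_2\neq0$, it may therefore be assumed that $\Sigma_0\wedge dt\wedge dx\neq0$. Now move a second transverse surface to $\la=0$ by a translation of $\la$. This preserves the form of $\Gamma_1$ and $\Gamma_2$. It also preserves the last inequality, because $\Sigma\wedge dt\wedge dx$ is independent of $\la$. As before, $\Gamma_0=y\,dz$ for some functions $y,z$, and $dy\wedge dz\wedge dt\wedge dx=\Sigma_0\wedge dt\wedge dx\neq0$. So $t,x,y,z$ are coordinates, $\Gamma$ has the required form, and $\Sigma\wedge\Sigma=0$ is (\ref{grant}).\done

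\section*{3. The Lax equations for the deformed hierarchy}

Take $A=\la u$ and $B=\sum_{r=1}^n\la^rv_r$ with $v_n=u$ and $n\geq2$. In terms of
\[
\p_{(r)}f=f_t-\Lambda\,(rfEu-uEf)\,,\qquad \cR_r=\{u,\p_{(r)}^{-1}\,\cdot\,\}_0\,,
\]
equation (\ref{zc}) reads
\begin{equation}
\p_{(1)}v_1=u_x\,,\qquad \p_{(r)}v_r=\{u,v_{r-1}\}_0\,,\quad r=2,\ldots,n\,.\label{hier}
\end{equation}
Eliminating the $v_r$ gives
\[
u_t-(n-1)\Lambda\,uEu=\cR_{n-1}\cdots\cR_2\cR_1u_x\,,
\]
which is (\ref{strachan}) when $\Lambda=0$. The factors now depend on the level $r$, so commutativity cannot be deduced from the properties of a single one. It will be obtained by dressing, a method applied to the Poisson bracket by Takasaki \cite{Takasaki}.

Let $w_1,w_2,\ldots$ be new fields. Let $\cA$ be the ring of germs of holomorphic functions of $t,x,y,z$ and finitely many of the variables $\p_y^i\p_z^jw_l$. The germs are taken at any fixed point with $xy\neq0$. Let $\cO\subset\cA$ consist of the functions of $t,x,y,z$ alone. Derivatives in $y,z$ now mean the total derivatives $D_y,D_z$. The bracket (\ref{bracket}) splits $\g=\cA\LS$ into two subalgebras,
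\[
\g=\g_+\oplus\g_-\,,\qquad \g_+=\cA[\la]\,,\qquad \g_-=\la^{-1}\cA[[\la^{-1}]]\,.
\]
Put $w=\sum w_l\la^{-l}$. The element $W=e^w$ of the pro-nilpotent group of $\g_-$ acts on $\g$ as the automorphism $e^{\ad w}$.

If $\delta$ is a derivation of $\cA$ that annihilates $y,z$ and commutes with $D_y,D_z$, put
\[
\psi(\delta)=\delta W\cdot W^{-1}=\sum_{j\geq0}\frac{(\ad w)^j\,\delta w}{(j+1)!}\in\g_-\,.
\]
The usual identities for a logarithmic derivative are
\begin{equation}
[\delta,W]=\ad\psi(\delta)\circ W\,,\qquad
\psi([\delta,\delta'])=\delta\psi(\delta')-\delta'\psi(\delta)-\{\psi(\delta),\psi(\delta')\}\,.\label{mc}
\end{equation}
Call $\delta$ {\it evolutionary} if it annihilates $\cO$. The map $\delta w\mapsto\psi(\delta)$ is triangular with unit diagonal, so evolutionary derivations correspond bijectively to elements of $\g_-$. For $F\in\cO\LS$ define $\delta_F$, and the flows $\p_r$, by
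\begin{equation}
\psi(\delta_F)=-(WF)_-\,,\qquad \p_r=\delta_{\la^ry}\,,\qquad B_r=(W(\la^ry))_+\,.\label{flows}
\end{equation}

A {\it gauge transformation} is a change of variables to $y'$, $z'$ and $\la'=\la+\Lambda s$, where $y',z',s$ are functions on $M$, such that $\Gamma-ds=y'dz'+A'dt+B'dx$ for some $A',B'$. It preserves $\vartheta\wedge d\Gamma\wedge d\Gamma=\vartheta\wedge\Sigma\wedge\Sigma$, and hence equation (\ref{zc}).

\claim{Theorem 2}{The flows $\p_r$ commute, and $\p_sB_r-\p_rB_s+\{B_r,B_s\}=0$. Up to gauge transformations, the solutions of (\ref{hier}) with $(u_y,u_z)\neq0$ are exactly the pairs $(B_1,B_n)$ given by solutions of $w_t=\p_1w$, $w_x=\p_nw$.}

Let $\Phi=WF$ and $\Psi=WG$. By (\ref{mc}), $\delta_F\Psi=-\{\Phi_-,\Psi\}$, and
\[
\psi([\delta_F,\delta_G])=\{\Phi_-,\Psi\}_--\{\Psi_-,\Phi\}_--\{\Phi_-,\Psi_-\}
=(\{\Phi,\Psi\}-\{\Phi_+,\Psi_+\})_-=\{\Phi,\Psi\}_-\,.
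\]
Therefore
\begin{equation}
[\delta_F,\delta_G]=-\delta_{\{F,G\}}\,.\label{rep}
\end{equation}
Since $Ey=0$, one has $\{\la^ry,\la^sy\}=0$, and the flows commute. For $F=\la^ry$ and $G=\la^sy$ one also has $\p_sB_r=\{B_s,\Phi\}_+$ and $\p_rB_s=\{B_r,\Psi\}_+$. The zero-curvature equation is then the identity $\{\Phi-B_r,\Psi-B_s\}_+=0$.

Next take a solution of (\ref{hier}). A gauge transformation with $y'=u$ and $\{u,z'\}_0=1$ gives $A=\la y+\mu$ and $B=\la^ny+\la^{n-1}\mu+\nu$, with $\mu=O(1)$ and $\nu=O(\la^{n-1})$. With $K=\p_t-(n-1)\Lambda yE$, equation (\ref{zc}) becomes
\begin{equation}
(\p_x-\la^{n-1}K)\mu-(\p_t-\la\p_z+\Lambda yE)\nu+(n-1)\Lambda\la^{n-2}\mu E\mu+\{\mu,\nu\}=0\,.\label{step}
\end{equation}
Suppose that $\mu=\mu_j\la^{1-j}+\cdots$ and $\nu=\nu_j\la^{n-1-j}+\cdots$, starting with $j=0$ and $\mu_0=0$. The coefficient of $\la^{n-j}$ in (\ref{step}) is $\p_z\nu_j-K\mu_j$. As $[K,\p_z]=0$, there is a function $f$ with $f_z=\mu_j$ and $Kf=\nu_j$.

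For $j=0$, the gauge transformation $y'=y$, $z'=z-f_y$, $s=-Ef$ has $A'=A+f_t$ and $B'=B+f_x$, with $\la=\la'+\Lambda Ef$. It replaces $\nu_0$ by $\nu_0-Kf=0$. For $j\geq1$ put $G=f\la^{-j}$ and act by $e^G$:
\[
A\mapsto A+\sum_{i\geq0}\frac{(\ad G)^i(G_t-\{A,G\})}{(i+1)!}\,,
\]
and similarly for $B$. This preserves (\ref{zc}). The commutator of $\ad G$ with multiplication by $\la^{n-1}$ is $O(\la^{n-2-j})$, so the leading coefficients become $\mu_j-f_z=0$ and $\nu_j-Kf=0$. The product of these transformations converges to an element $W^{-1}$ carrying $(A,B)$ to $(\la y,\la^ny)$. Thus $A=W(\la y)+W_tW^{-1}$ and $B=W(\la^ny)+W_xW^{-1}$, and projecting onto $\g_\pm$ gives the claim.

Conversely, given $(B_1,B_n)$ and $\Lambda\neq0$, use the Frobenius theorem to choose a hypersurface $\la=-\Lambda s$ tangent to $\cL_0,\cL_1$ on which $\vartheta\neq0$. There $\vartheta$ is a multiple of a one-form on a two-dimensional space of leaves, so it equals $\Lambda y'dz'$. For $\Lambda=0$ apply Darboux's theorem to $d\Gamma|_{\la=0}$ instead. In either case $dy'\wedge dz'=dy\wedge dz$ at fixed $t,x$, and $A',B'$ vanish at $\la'=0$. Both have leading coefficient $u=y$, so they solve (\ref{hier}).\done

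From now on fix $1\leq m<n$. The {\it $(m,n)$ system} is $w_t=\p_mw$, $w_x=\p_nw$, with $A=B_m$ and $B=B_n$. The last step of the proof applies to it as well, and for $\Lambda=0$ leads to the $m$-component Lax pair of \cite{Strachan}. Put $D_t=\p/\p t+\p_m$ and $D_x=\p/\p x+\p_n$. By (\ref{mc}),
\begin{align*}
\nabla_t&:=D_t-\ad A=W\nabla_t^0W^{-1}\,,& \nabla^0_t&:=D_t-\ad(\la^my)\,,\\
\nabla_x&:=D_x-\ad B=W\nabla_x^0W^{-1}\,,& \nabla^0_x&:=D_x-\ad(\la^ny)\,.
\end{align*}

The $(1,2)$ system yields a scalar equation for $\Theta=-w_1$. One has
\[
W(\la y)=\la y+\Theta_z+\Theta_t\la^{-1}+\cdots\,,\qquad
W(\la^2y)=(e^{X_w}\la)\,W(\la y)\,,
\]
and $e^{X_w}\la=\la-\Lambda\la^{-1}E\Theta+\cdots$. So $A=\la y+\Theta_z$ and $B=\la^2y+\la\Theta_z+K\Theta$, with $K=\p_t-\Lambda yE$. Equation (\ref{zc}) reduces to
\begin{equation}
\Theta_{tt}=\Theta_{xz}+\Lambda^2y^4\Theta_{yy}+\{\Theta_z,K\Theta\}_0+\Lambda\,\Theta_zE\Theta_z\,.\label{scalar}
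\end{equation}
By Theorems 1 and 2 this is a form of the anti-self-dual Einstein equations, and $w_2,w_3,\ldots$ are nonlocal variables for it.

\section*{4. Symmetries of the deformed hierarchy}

Strachan's symmetries $\cR^N\{u,p(y,z)\}_0$ deform directly. In the gauge (\ref{hier}), let $\Phi=\sum_{r\geq-N}\Phi_r\la^r$ solve $\Phi_t=\{A,\Phi\}$ and $\Phi_x=\{B,\Phi\}$, and let $q=\sum_{r\le0}\Phi_r\la^r$. Then $(q_t-\{A,q\},\,q_x-\{B,q\})$ solves the linearisation of (\ref{zc}). Both entries contain only positive powers of $\la$, as one sees on replacing $q$ by $q-\Phi$. Both have top coefficient $-\{u,\Phi_0\}_0$. Since $\p_{(r)}\Phi_r=\{u,\Phi_{r-1}\}_0$, this gives the symmetries
\begin{equation}
\{u,\Phi_0\}_0=\cR_0\cR_{-1}\cdots\cR_{1-N}\{u,\Phi_{-N}\}_0\,.\label{atzero}
\end{equation}

A classification requires a definite set of nonlocal variables, and those provided by the expansion at $\la=\infty$ will be used. A {\it symmetry} of the $(m,n)$ system is an evolutionary derivation of $\cA$ commuting with $D_t$ and $D_x$. No bound is placed on its order, and it may depend explicitly on $t,x,y,z$. As $\psi(D_t)=A-W(\la^my)$, equation (\ref{mc}) gives, for evolutionary $\delta$,
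\begin{equation}
\psi([\delta,D_t])=\delta A-\nabla_t\psi(\delta)\,,\qquad
\psi([\delta,D_x])=\delta B-\nabla_x\psi(\delta)\,.\label{lin}
\end{equation}
So $\delta$ is a symmetry if and only if $\nabla_t\psi(\delta)$ and $\nabla_x\psi(\delta)$ lie in $\g_+$. They then equal $\alpha=\delta A$ and $\beta=\delta B$, and satisfy the linearisation of (\ref{zc}),
\begin{equation}
\nabla_x\alpha=\nabla_t\beta\,.\label{cocycle}
\end{equation}

For $\Lambda=0$ the bracket has the outer derivations $\e=\C[\la]\p_\la\oplus\C[\la]E$. For $\Lambda\neq0$ put $\e=0$. Let $\hat\g=\g\rtimes\e$ and $\hat\g_+=\g_+\rtimes\e$. Then $\hat\g=\hat\g_+\oplus\g_-$ is again a splitting into subalgebras, so (\ref{flows}) and (\ref{rep}) extend unchanged to $F\in\cO\LS\rtimes\e$. Define the Lie algebra
\[
\s=\{F\in\cO\LS\rtimes\e\;:\;\nabla^0_tF=\nabla^0_xF=0\}\,.
\]

\claim{Theorem 3}{Let $1\leq m<n$ and $\Lambda\in\C$.

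{\rm(a)} The symmetries of the $(m,n)$ system are exactly the $\delta_F$ with $F\in\s$. The map $F\mapsto-\delta_F$ is an isomorphism onto the symmetry algebra from $\s$ if $\Lambda\neq0$, and from $\s/\C[\la]$ if $\Lambda=0$.

{\rm(b)} Every solution $\alpha,\beta\in\cA[\la]$ of (\ref{cocycle}) is $(\nabla_tp,\nabla_xp)$ for some $p\in\hat\g_+$.

{\rm(c)} For $(m,n)=(1,2)$, the solutions $\tau\in\cA$ of the linearisation of (\ref{scalar}) are exactly the coefficients of $\la^{-1}$ in the series $WF$, $F\in\s$.}

The formula in (c) is a formal counterpart of Moy's contour integral \cite{Moy}. What is new is that it gives every solution in $\cA$.

The algebra $\s$ can be written down explicitly. Put
\[
T=\la^mt+\la^nx\,,\qquad Y=\frac{y}{1-\Lambda yT_\la}\,,\qquad Z=z+T\,.
\]
A function $F=yG$ lies in $\s$ if and only if $G$ is annihilated by the vector fields
\[
\p_t-\la^m\p_z-m\Lambda\la^{m-1}y^2\p_y\,,\qquad
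\p_x-\la^{n-m}\p_t-(n-m)\Lambda\la^{n-1}y^2\p_y\,.
\]
Their first integrals are the twistor coordinates $\la,Y,Z$. Let $\zeta=\la^{-n}Z=x+O(\la^{-1})$. Let $\kappa=y$ if $\Lambda=0$, and otherwise
\[
\kappa=\la^{1-m}(1/Y+n\Lambda Z/\la)=(n-m)\Lambda t+\la^{1-m}(1/y+n\Lambda z/\la)\,.
\]
The leading coefficient of $G$ is annihilated by the leading coefficients of the two vector fields, so it is a function of the leading terms of $\zeta$ and $\kappa$. Subtracting and repeating shows that $\s\cap\g$ consists of the series
\begin{equation}
F=y\sum_{l\leq N}\la^l\,G_l(\zeta,\kappa)\label{explicit}
\end{equation}
with arbitrary holomorphic germs $G_l$. For $\Lambda\neq0$ these are all of $\s$, and they generate the formal contact vector fields on twistor space near $\la=\infty$. For $\Lambda=0$ one must add the Virasoro and scaling elements
\begin{equation}
f(\la)(\p_\la-T_\la y)\,,\qquad c(\la)E\,,\qquad f,c\in\C[\la]\,.\label{outer}
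\end{equation}

At fixed $t,x$ one has $d\la+\Lambda Y\,dZ=(Y/y)\theta$. The elements $F_{l,i,j}=y\la^lY^{i-1}Z^j$ of $\s$ therefore have the same brackets as the monomials $\la^ly^iz^j$:
\begin{align*}
\{F_{l,i,j},F_{l',i',j'}\}={}&(ij'-i'j)\,F_{l+l',\,i+i'-1,\,j+j'-1}\\
&+\Lambda\big((1-i)l'-(1-i')l\big)\,F_{l+l'-1,\,i+i',\,j+j'}\,.
\end{align*}
This is the analogue, in the present Darboux coordinates, of the deformed loop algebra of \cite{TZ,BBHKMS}.

\claim{Corollary}{Let $\Lambda\neq0$. The formula ${\cal S}\delta_F=\delta_{\la F}$ defines a linear operator on the algebra of all symmetries. It is hereditary, in that its Nijenhuis torsion vanishes, and $\p_r={\cal S}^r\p_0$, where $\p_0w=w_z$. The symmetries with no explicit dependence on $t,x$ are exactly the combinations $\sum_{r\leq N}c_r\p_r$ with constant coefficients.}

The operator is well defined by (a) and (\ref{explicit}), and $\p_0w=w_z$ because $\ad y=D_z$. From $\{\la F,G\}=\la\{F,G\}-\Lambda FEG$ it follows that
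\[
\{\la F,\la G\}-\la\{\la F,G\}-\la\{F,\la G\}+\la^2\{F,G\}=0\,,
\]
which is the vanishing of the torsion. If $\delta_F$ does not depend on $t,x$ then $\delta_{F_t}=\delta_{F_x}=0$, so $F_t=F_x=0$ by (a). The equations defining $\s$ become $\la F_z=m\Lambda yEF=n\Lambda yEF$. Hence $F_z=EF=0$, and $F\in y\,\C\LS$.\done

\section*{5. Completeness of the symmetry algebra}

The proof of Theorem 3 associates to each solution of (\ref{cocycle}) a differential operator that is polynomial in $\la$, and shows that this operator is a derivation of the bracket.

Let $\Omega^q$ be the module of vertical $q$-forms over $\cA$. In this section $d$ is the vertical differential, which annihilates $\cO$ and commutes with the total derivatives. Regard $\psi=\sum\psi_l\la^{-l}$ as a one-form. By triangularity the forms $D_y^iD_z^j\psi_l$ are a basis of $\Omega^1$. Equation (\ref{lin}) says that
\begin{equation}
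\nabla_t\psi=dA\,,\qquad\nabla_x\psi=dB\,.\label{dA}
\end{equation}
The operator $\tilde d=WdW^{-1}=d-\ad\psi$ has square zero and commutes with $\nabla_t$ and $\nabla_x$.

The {\it order} of a one-form is the largest $i+j$ that occurs in it. For a form of order at most $r$, the symbol $\sigma_r$ is obtained by replacing $D_y^iD_z^j\psi_l$ by $k_y^ik_z^j\rho^{l-1}$ when $i+j=r$, and dropping the other terms. For series in $\la$ this is done to each coefficient, so that $\sigma_0(\psi)=(\la-\rho)^{-1}$.

The operators $\ad A$ and $\ad B$ raise the order by at most one, and multiply symbols by
\[
a(\la)=A_yk_z-A_{\hat z}k_y\,,\qquad b(\la)=B_yk_z-B_{\hat z}k_y\,.
\]
By (\ref{dA}), $D_t\psi=\{A,\psi\}_-$, whose symbol is $a(\rho)/(\la-\rho)$. So $D_t$ multiplies all symbols by $a(\rho)$, and likewise $D_x$ by $b(\rho)$. Hence $\nabla_t$ and $\nabla_x$ multiply symbols by $(\rho-\la)\hat a$ and $(\rho-\la)\hat b$, where
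\[
\hat a=\frac{a(\la)-a(\rho)}{\la-\rho}\,,\qquad \hat b=\frac{b(\la)-b(\rho)}{\la-\rho}\,.
\]

\claim{Lemma 1}{For $q=1,2$, the operators $D_z$, $\nabla_t$ and $\nabla^0_t$ are injective on $\Omega^q\LS$.}

The operator $D_z$ multiplies the symbol of a one-form by $k_z$. The symbol of a two-form is a skew polynomial in two sets of variables, and is multiplied by $k_z+k_z'$. So $D_z$ is injective. The other two operators are $-\la^mD_z$ plus terms of lower degree in $\la$.\done

The ring $\cA$ is a union of rings of convergent power series, and is a unique factorisation domain.

\claim{Lemma 2}{The polynomials $\hat a$ and $\hat b$ are coprime in $\cA[k_y,k_z,\rho,\la]$.}

Both have leading coefficient $k_z$ in $\la$. A common factor therefore implies either that $k_z$ divides $\hat b$, or that the resultant in $\la$ vanishes. Each alternative is a polynomial identity in $y$ and the derivatives of the $w_l$, so may be tested at any values of these. Take $w=f\la^{1-n}$. Up to terms independent of $\la$, this gives $A=\la^my$ and $B=\la^ny-\la f_z$.

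The coefficient of $\la$ in $B_{\hat z}$ is non-zero for generic $f_{zz}$, so $k_z$ does not divide $\hat b$. Next put $k_y=0$ and $k_z=\rho=1$. The roots of $\hat a$ are the numbers $\epsilon\neq1$ with $\epsilon^m=1$. At such a root $\hat b=(\epsilon^n-1)/(\epsilon-1)-f_{yz}$, which is non-zero for generic $f_{yz}$. So the resultant is non-zero.\done

Let $\cD$ be the ring of differential operators in $D_y,D_z,\p_\la$ with coefficients in $\cA[\la]$, and let
\[
{\cal N}=\cD\psi+\Omega^1[\la]\subset\Omega^1\LS\,.
\]
By (\ref{dA}), $\nabla_t(P\psi)=[\nabla_t,P]\psi+P\,dA$ with $[\nabla_t,P]\in\cD$. So $\nabla_t$ preserves ${\cal N}$, as does $\nabla_x$.

\claim{Lemma 3}{If $P\in\cD$ and $P\psi\in\Omega^1[\la]$, then $P=0$. If $\alpha',\beta'\in{\cal N}$ and $\nabla_x\alpha'=\nabla_t\beta'$, then $(\alpha',\beta')=(\nabla_t\chi,\nabla_x\chi)$ for some $\chi\in{\cal N}$.}

Let $P\neq0$ have order $r$ in $D_y,D_z$, with top part $\sum_{j\leq J}p_j(\la,k)\p_\la^j$ and $p_J\neq0$. Then
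\[
\sigma_r(P\psi)=\sum_{j\le J}(-1)^jj!\,p_j(\la,k)\,(\la-\rho)^{-j-1}\,.
\]
This has a pole at $\la=\rho$ with leading coefficient $(-1)^JJ!\,p_J(\rho,k)\neq0$, which proves the first assertion. It also shows that the top symbols of $P\psi$ and of an element of $\Omega^1[\la]$ cannot cancel. By induction on the order of the pole, the symbols $\sigma_r$ of the elements of ${\cal N}$ of order at most $r$ are exactly the elements homogeneous of degree $r$ in $k$ of
\[
S=\cA[k_y,k_z,\rho,\la,(\la-\rho)^{-1}]\,.
\]

Now let $r$ be the larger of the orders of $\alpha'$ and $\beta'$. Taking $\sigma_{r+1}$ of the equation gives $\hat b\,\sigma_r(\alpha')=\hat a\,\sigma_r(\beta')$. The ring $S$ has unique factorisation, so by Lemma 2
\[
\sigma_r(\alpha')=(\rho-\la)\hat a\,s\,,\qquad\sigma_r(\beta')=(\rho-\la)\hat b\,s\,,
\]
with $s\in S$ of degree $r-1$ in $k$. If $r=0$ then $s=0$, and $\alpha'=\beta'=0$. Otherwise choose $\chi_1\in{\cal N}$ with symbol $s$ and subtract $(\nabla_t\chi_1,\nabla_x\chi_1)$. This lowers $r$, and the lemma follows by induction.\done

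The next lemma is a version, with coefficients in $\cA[\la]$, of the classical description of the derivations of contact and Poisson brackets.

\claim{Lemma 4}{If $P\in\cD$ and $P\{f,g\}=\{Pf,g\}+\{f,Pg\}$ identically, then $P=\ad p$ for $\Lambda\neq0$, and $P=\ad p+h\p_\la+cE$ for $\Lambda=0$. Here $p\in\g_+$, and $h,c\in\g_+$ depend only on $t,x,\la$.}

Write $\{f,g\}=\pi(f,g)+\Lambda(fg_\la-gf_\la)$, with $\pi=D_y\wedge(D_z-\Lambda y\p_\la)$. Let $s(\xi)$ be the principal symbol of $P$ in all three derivatives. The terms of highest total order in the identity give
\[
\pi(\xi,\xi')\,\big(s(\xi+\xi')-s(\xi)-s(\xi')\big)=0\,.
\]
So a non-zero $P$ has order exactly one, and $P=V+c$ with $V$ a vector field. The terms in which both $f$ and $g$ are differentiated give ${\rm Lie}_V\pi=c\pi$.

If $\Lambda\neq0$, this says that $V$ preserves the plane field $\ker\theta$. So $V=X_p$ with $p=\theta(V)/\Lambda$. The derivation $P-\ad p$ has no first-order part, and hence vanishes.

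If $\Lambda=0$, the remaining terms give $D_yc=D_zc=0$. The equation ${\rm Lie}_V\pi=c\pi$ says that $h=V^\la$ is also annihilated by $D_y,D_z$, and that $D_yV^y+D_zV^z=-c$. By Lemma 1, $dh=dc=0$, so $h$ and $c$ depend only on $t,x,\la$. Now $P-h\p_\la-cE$ is a vector field in $y,z$ with zero total divergence. By the Poincar\'e lemma for total derivatives \cite[\S5.4]{Olver}, such a field is $X_p=\ad p$ with $p\in\cA[\la]$.\done

Finally, let $\mathfrak{f}_J=\la^{-J}\C[y,z,\la^{-1}]$ for $J\geq1$. For $f\in\mathfrak{f}_J$ let $\varepsilon_f$ be the evolutionary derivation with $\psi(\varepsilon_f)=f$. It annihilates $w_1,\ldots,w_{J-1}$, and hence any given element of $\cA[\la]$ once $J$ is large. By (\ref{mc}), $[\varepsilon_f,\varepsilon_g]=-\varepsilon_{\{f,g\}}$. The functions in $\mathfrak{f}_J$ have arbitrary finite jets at any point with $\la\neq0$. So a linear or bilinear differential operator with coefficients in $\cA[\la]$ that vanishes on $\mathfrak{f}_J$ is zero.

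\medskip\noindent$\bullet$ {\bf Proof of Theorem 3(b).}\medskip

The forms $\tilde d\alpha=d\alpha+\{\alpha,\psi\}$ and $\tilde d\beta$ lie in ${\cal N}$ and satisfy (\ref{cocycle}). By Lemma 3,
\[
\tilde d\alpha=\nabla_t\chi\,,\qquad\tilde d\beta=\nabla_x\chi\,,\qquad
\chi=P\psi+\gamma\,,
\]
with $P\in\cD$ and $\gamma\in\Omega^1[\la]$. Reducing modulo $\Omega^1[\la]$ and using the first part of that lemma gives
\begin{equation}
[\nabla_t,P]=\ad\alpha\,,\qquad[\nabla_x,P]=\ad\beta\,.\label{comm}
\end{equation}

Moreover $\nabla_t\tilde d\chi=\tilde d^{\,2}\alpha=0$, so $\tilde d\chi=0$ by Lemma 1. Choose $J$ so large that $\gamma$ and the coefficients of $P$ involve only $w_1,\ldots,w_{J-1}$. For $f,g\in\mathfrak{f}_J$ one then has $\chi(\varepsilon_f)=Pf$ and $\varepsilon_g(Pf)=0$. Therefore
\begin{align*}
0=\tilde d\chi(\varepsilon_f,\varepsilon_g)
&=-\chi([\varepsilon_f,\varepsilon_g])-\{f,\chi(\varepsilon_g)\}+\{g,\chi(\varepsilon_f)\}\\
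&=P\{f,g\}-\{f,Pg\}-\{Pf,g\}\,.
\end{align*}
This holds on $\mathfrak{f}_J$, and so identically. Lemma 4 now applies.

If $\Lambda\neq0$, then $P=\ad p$. Since $\ad$ is injective, (\ref{comm}) gives $\nabla_tp=\alpha$ and $\nabla_xp=\beta$.

If $\Lambda=0$, then
\[
[\nabla_t,P]=h_t\p_\la+c_tE+\ad(\nabla_tp+hA_\la+cEA)\,,
\]
and similarly for $x$. An inner derivation has no $\p_\la$ term and no term of order zero, so (\ref{comm}) forces $h,c\in\C[\la]$. Thus $\hat p=p+h\p_\la+cE$ lies in $\hat\g_+$. The differences $c_1=\nabla_t\hat p-\alpha$ and $c_2=\nabla_x\hat p-\beta$ lie in the kernel of $\ad$, so they depend only on $t,x,\la$. By (\ref{cocycle}), $\p_xc_1=\p_tc_2$. They are removed by subtracting a function of $t,x,\la$ from $\hat p$.\done

\noindent$\bullet$ {\bf Proof of Theorem 3(a).}\medskip

If $F\in\s$ then $\nabla_t(WF)=0$, so $\nabla_t\psi(\delta_F)=\nabla_t(WF)_+\in\g_+$. The same holds for $x$, and $\delta_F$ is a symmetry.

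Conversely, let $\delta$ be a symmetry. Apply (b) to $(\delta A,\delta B)=(\nabla_t\psi(\delta),\nabla_x\psi(\delta))$, and put $F=W^{-1}(p-\psi(\delta))$. Then $\nabla^0_tF=\nabla^0_xF=0$. The $\e$-component of $F$ has constant coefficients, so $dF\in\Omega^1\LS$ and $\nabla^0_t\,dF=0$. By Lemma 1, $dF=0$. Hence $F\in\s$ and $\psi(\delta)=-(WF)_-$, that is, $\delta=\delta_F$.

In view of (\ref{rep}), it remains to find the kernel. If $\delta_F=0$ then $\Phi=WF$ lies in $\hat\g_+$, and involves only finitely many $w_l$. For large $J$ and $f\in\mathfrak{f}_J$, equation (\ref{mc}) gives $\{f,\Phi\}=\varepsilon_f\Phi=0$. So $\ad\Phi=0$ as a differential operator. For $\Lambda\neq0$ this means $\Phi=0$. For $\Lambda=0$ it means that $\Phi$ is a function of $t,x,\la$, and then $\nabla_t\Phi=\nabla_x\Phi=0$ gives $F=\Phi\in\C[\la]$. These elements do act trivially, being fixed by $W$.\done

\noindent$\bullet$ {\bf Proof of Theorem 3(c).}\medskip

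The coefficient of $\la^{-1}$ in $WF$ is $\delta_F\Theta$, which solves the linearised equation. Conversely, if $\tau$ is a solution, then $\alpha=\tau_z$ and $\beta=\la\tau_z+K\tau$ satisfy (\ref{cocycle}). Take $p$ from (b) and put $\Phi=p+\tau/\la$. On $\g$ one has $\nabla_t=-\la D_z+O(1)$ and $\nabla_x-\la\nabla_t=-\la K+O(1)$. Hence
\[
\nabla_t\Phi=O(\la^{-1})\,,\qquad(\nabla_x-\la\nabla_t)\Phi=O(\la^{-1})\,.
\]
These conditions survive the subtraction of any $WF$ with $F\in\s$. Using (\ref{outer}), first remove the $\e$-component of $\Phi$. If the leading term is then $\Phi_j\la^j$ with $j\geq-1$, the conditions give $D_z\Phi_j=K\Phi_j=0$. By Lemma 1, $\Phi_j\in\cO$, and so it is the leading coefficient of a series (\ref{explicit}). After finitely many subtractions $\Phi=WF+O(\la^{-2})$, as required.\done

\section*{6. Comments}

The cosmological constant changes the symmetry algebra in two ways. First, for $\Lambda=0$ the elements $\la^rZ$, $r\geq0$, give a second series of autonomous commuting flows, as in the hyper-K\"ahler hierarchy of \cite{Takasaki,DM}. By the Corollary, for $\Lambda\neq0$ the single series constructed here accounts for all the autonomous symmetries. Secondly, the outer symmetries (\ref{outer}) are absent when $\Lambda\neq0$. One combination of them has become inner, since $\ad f(\la)=\Lambda(f\p_\la-f'E)$.

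Like any classification of nonlocal symmetries, Theorem 3 is relative to a choice of nonlocal variables. It admits all the dressing potentials at one point of the spectral sphere. For the Einstein equations with $\Lambda\neq0$, the proof of Theorem 1 shows that any transverse surface in twistor space may be placed at that point. Symmetries that mix the potentials at $\la=\infty$ with those at $\la=0$, which appear in (\ref{atzero}), have not been classified.

The operator ${\cal S}$ is defined on the Lie algebra of symmetries, and it is not claimed to be an integro-differential operator on solutions of the linearised equation. The convergence of the higher flows, and the Hamiltonian structure of (\ref{hier}), also remain to be studied.

\end{document}
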